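\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}
\newcommand{\NC}{\mathrm{NC}}

\title[Hamilton cycles in parallel under degree sequence conditions]{Finding Hamilton cycles in parallel under near-optimal degree sequence conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The theorems of P\'osa and Chv\'atal give conditions on the degree sequence $d_1\le\ldots\le d_n$ of a graph which force a Hamilton cycle. Dahlhaus, Hajnal and Karpinski asked whether such a cycle can be found in $\NC$. S\'ark\"ozy showed that it can if the conditions hold with a margin which is linear in $n$.

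We answer the question for P\'osa's condition up to a polylogarithmic additive error: if $d_i\ge\min\{i+150\log_2^2n,\,n/2\}$ for all $i<n/2$, then a Hamilton cycle can be found deterministically in polylogarithmic time with polynomially many processors. We extend this to Chv\'atal's condition, where we need in addition a relative error of $1/(\log n)^{O(1)}$ in the second of its two alternatives. The algorithms are elementary and do not use the regularity lemma. The question with no error term remains open.
\end{abstract}

\maketitle

\section{Introduction}

Many classical sufficient conditions for Hamiltonicity depend only on the degree sequence $d_1\le\ldots\le d_n$ of a graph on $n\ge3$ vertices. Dirac~\cite{Dirac} showed that $d_1\ge n/2$ is enough, and P\'osa~\cite{Posa} relaxed this to $d_i\ge i+1$ for all $i<n/2$. Chv\'atal~\cite{Chvatal} found the weakest monotone condition of this kind, namely that every $i<n/2$ satisfies $d_i\ge i+1$ or $d_{n-i}\ge n-i$. In each case the closure method of Bondy and Chv\'atal~\cite{BC} constructs a Hamilton cycle in polynomial time.

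This construction consists of a long sequence of exchanges, each of which depends on the previous ones. It is natural to ask whether the cycle can also be found \emph{in $\NC$}, that is, by a deterministic parallel algorithm which uses polynomially many processors and polylogarithmic time. Dahlhaus, Hajnal and Karpinski~\cite{DHK} gave such an algorithm for Dirac's condition, and raised the corresponding question for Chv\'atal's condition (see also~\cite{Sar09}). F\"urer and Raghavachari~\cite{FR} gave an $\NC$ algorithm for digraphs which satisfy a degree sum condition of Ore type.

For degree sequences, the known results need a linear margin. S\'ark\"ozy~\cite{Sar93} gave, for each fixed $\eta>0$, an $\NC$ algorithm for graphs with $d_i\ge\min\{i+\eta n,n/2\}$ for all $i$. Using the regularity method, he later extended this to graphs which satisfy Chv\'atal's condition with a margin of $\eta n$ in both alternatives~\cite{Sar09}. Christofides, Keevash, K\"uhn and Osthus~\cite{CKKO} obtained an $\NC$ algorithm for dense robustly expanding digraphs. In all of these results the minimum degree is linear in $n$.

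Our first result reduces the margin in P\'osa's condition from linear to polylogarithmic. Throughout the paper logarithms are to base $2$, and
\[
K=K(n):=\lceil150\log^2n\rceil .
\]

\begin{theorem}\label{thm:posa}
There is an $\NC$ algorithm which finds a Hamilton cycle in every graph on $n\ge3$ vertices whose degree sequence satisfies, for all $i<n/2$,
\begin{equation}\label{eq:posa}
d_i\ge\min\{i+K,\,n/2\}.
\end{equation}
\end{theorem}

This is best possible up to the value of $K$. Indeed, for $1\le j<n/2$, join an independent set of size $j$ completely to $j$ vertices of a disjoint clique of size $n-j$. The resulting graph has $d_i\ge i$ for all $i<n/2$, but has no Hamilton cycle.

Our second result adds an alternative of Chv\'atal type. Note that the inequality $d_{n-i}\ge n-i$ says that more than $i$ vertices have degree at least $n-i$.

\begin{theorem}\label{thm:chvatal}
There is a deterministic parallel algorithm with the following property. Let $0<\eta\le1$, and let $G$ be a graph on $n\ge3$ vertices such that every $i<n/2$ satisfies \eqref{eq:posa} or
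\begin{equation}\label{eq:chvatal}
|\{v\in V(G):d_G(v)\ge n-i\}|>(1+\eta)i+K.
\end{equation}
Then the algorithm finds a Hamilton cycle of $G$ in time $\eta^{-1}(\log n)^{O(1)}$ using $n^{O(1)}$ processors, where the implicit constants are absolute.
\end{theorem}

Here $\eta$ may depend on $n$, and we obtain an $\NC$ algorithm when $\eta=(\log n)^{-c}$ for any fixed $c$. For large $n$, the graphs treated in~\cite{Sar93,Sar09} satisfy the hypothesis with constant $\eta$.

These theorems fall short of a complete answer to the question of Dahlhaus, Hajnal and Karpinski, since we are not able to remove the error terms. Under P\'osa's exact condition we obtain the following.

\begin{corollary}\label{cor:paths}
Given an $n$-vertex graph with $d_i\ge i+1$ for all $i<n/2$, one can find in $\NC$ a partition of its vertex set into $O(\log^2n)$ paths.
\end{corollary}

The difficulty with a small margin is that a rotation of a path may raise the degree of its endvertex by only about $K$. Repairing a single missing edge can then take almost linearly many rotations. We avoid such repairs by working downwards from the vertices of large degree. At each stage we have a set of vertices at which paths are allowed to end. We attach other vertices to this set, and they take over its role. If only a few vertices are attached, then the remaining vertices span a dense graph, and a closure argument inside this graph allows paths to end at a third of them. Either way the number of remaining vertices falls by a constant factor.

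Section~\ref{sec:prelim} contains the tools for attaching vertices, and Section~\ref{sec:closure} contains the closure argument. We prove Theorem~\ref{thm:posa} and Corollary~\ref{cor:paths} in Section~\ref{sec:posa}, and Theorem~\ref{thm:chvatal} in Section~\ref{sec:chvatal}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We write $[m]:=\{1,\ldots,m\}$. The neighbourhood and degree of a vertex $v$ in a graph $G$ are denoted by $N_G(v)$ and $d_G(v)$. For a vertex set $X$ we let $d_G(X):=\sum_{v\in X}d_G(v)$, where vertices not in $G$ have degree $0$. A \emph{linear forest} is an acyclic graph of maximum degree at most $2$. A \emph{cover} of a graph is a partition of its vertex set into paths of the graph. Every path has two \emph{ends}; if the path is a single vertex, then both ends lie at that vertex and are counted separately. On an oriented path or cycle, $y^+$ is the successor of $y$.

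\subsection{Tools for parallel algorithms}

Our model of computation is the CREW PRAM. We freely use that sorting, following pointers, finding components and finding shortest paths with small integer lengths can be done in $\NC$ (see e.g.~\cite{JaJa}). We also need the following two results.

\begin{lemma}[Karp and Wigderson~\cite{KW}]\label{lem:mis}
A maximal independent set of a graph can be found in $\NC$. Consequently, so can a maximal matching.
\end{lemma}

The second holds because Suurballe's algorithm~\cite{Suurballe} solves the problem by two shortest path computations.

\begin{lemma}\label{lem:twopaths}
Given a graph and disjoint vertex sets $X$ and $Y$, one can decide in $\NC$ whether there are two vertex-disjoint paths from $X$ to $Y$ and, if so, find two such paths of minimum total length.
\end{lemma}

\subsection{Graded families}

The next definition expresses P\'osa's condition for families of sets.

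\begin{definition}
Let $a\in\{1,2\}$ and $s\in\mathbb Z$. A family of finite sets $(L_v)_{v\in A}$ is \emph{$(a,s)$-graded} if $A$ has an ordering $v_1,\ldots,v_m$ with $|L_{v_j}|\ge aj+s$ for all $j\in[m]$.
\end{definition}

Such an ordering can be found by sorting the sets by size. Every subfamily of an $(a,s)$-graded family is $(a,s)$-graded. Deleting at most $b$ elements from each set gives an $(a,s-b)$-graded family.

The main property of graded families is that they can be split along an arbitrary partition of the ground set, with no loss if $a=1$ and a loss of one if $a=2$.

\begin{lemma}\label{lem:split}
Let $(L_v)_{v\in A}$ be $(a,s)$-graded, let $W$ be a set and let $t\in\mathbb Z$. Then one can find in $\NC$ a partition $A=A_1\cup A_2$ such that $(L_v\cap W)_{v\in A_1}$ is $(a,t)$-graded and $(L_v\setminus W)_{v\in A_2}$ is $(a,s-t-a+1)$-graded.
\end{lemma}

\begin{proof}
Consider $v_1,\ldots,v_m$ in order. Suppose that $p$ of the elements before $v_j$ lie in $A_1$ and $q$ lie in $A_2$, so that $j=p+q+1$. Put $v_j$ in $A_1$ if $|L_{v_j}\cap W|\ge a(p+1)+t$, and in $A_2$ otherwise. In the latter case
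\[
|L_{v_j}\setminus W|\ge aj+s-\big(a(p+1)+t-1\big)=a(q+1)+(s-t-a+1).
\]
Thus the partition is as required. The decision about $v_j$ depends only on the pair $(j,p)$. We can therefore compute the successor of every such pair in parallel, and then follow the pointers from $(1,0)$.
\end{proof}

Repeated splitting yields distinct representatives. Recursive splitting of the ground set has been used in a similar spirit for distributed list colouring, see e.g.~Kuhn~\cite{Kuhn}.

\begin{lemma}\label{lem:sdr}
Given an $(a,0)$-graded family $(L_v)_{v\in A}$, one can find in $\NC$ pairwise disjoint sets $R_v\subseteq L_v$ of size $a$.
\end{lemma}

\begin{proof}
If $a=2$, then taking every set twice gives a $(1,0)$-graded family, so we may assume that $a=1$. Divide the ground set as evenly as possible into two parts. By Lemma~\ref{lem:split} with $t=0$ we obtain a $(1,0)$-graded family on each part, and we treat these recursively in parallel. After logarithmically many steps each ground set has at most one element. A $(1,0)$-graded family on such a set has at most one member, and this member is non-empty.
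\end{proof}

A logarithmic margin allows us to choose two neighbours for every vertex without creating a cycle.

\begin{lemma}\label{lem:forest}
Let $A$ and $B$ be disjoint vertex sets in a graph $G$ on $n\ge3$ vertices. Suppose that $(N_G(v)\cap B)_{v\in A}$ is $(1,s)$-graded, where $s\ge\log n$. Then one can find in $\NC$ a linear forest, consisting of edges of $G$ between $A$ and $B$, in which every vertex of $A$ has degree $2$.
\end{lemma}

\begin{proof}
Place two \emph{tokens} on each vertex of $B$, and let $F$ be the empty graph on $B$. We add vertices of $A$ to $F$ and discard tokens in a sequence of steps. For $v\in A$, let $L_v$ be the set of remaining tokens on neighbours of $v$. After $j$ steps the following will hold.
\begin{enumerate}[label=(\roman*)]
\item $F$ is a linear forest in which all vertices of $A\cap V(F)$ have degree $2$.
\item Each $b\in B$ carries at most $2-d_F(b)$ tokens.
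\item The family $(L_v)_{v\in A\setminus V(F)}$ is $(2,2s-j)$-graded.
\end{enumerate}
This is true for $j=0$. To perform a step, form a set $W$ by taking one token from each component of $F$ which has one. By (ii) no component has more than two tokens, so $W$ contains at least half of all tokens. Apply Lemma~\ref{lem:split} with $t=0$ to the family in (iii), obtaining $A_1$ and $A_2$. Use Lemma~\ref{lem:sdr} to choose pairwise disjoint pairs of tokens $R_v\subseteq L_v\cap W$ for $v\in A_1$. Add each $v\in A_1$ to $F$, joined to the vertices which carry the tokens in $R_v$. Then discard all of $W$.

Each old component receives at most one new edge, at a vertex which loses a token. Hence (i) and (ii) are maintained, and (iii) follows from Lemma~\ref{lem:split}. After $j=\lfloor\log n\rfloor+2$ steps no tokens remain. Since $2+2s-j>0$, property (iii) then implies that $A\subseteq V(F)$.
\end{proof}

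\section{Reversing a closure step in parallel}\label{sec:closure}

Let $H$ be a graph on $N\ge3$ vertices and let $0\le x\le N/2$. We write $H^{(x)}$ for the graph obtained from $H$ by joining all distinct vertices $u,v$ with $d_H(u)\ge x$ and $d_H(v)\ge N-x$. A cover of $H$ by $k$ paths is \emph{$x$-admissible} if all of its $2k$ ends have degree at least $x$ in $H$, and at least $k$ of them have degree at least $N-x$.

The next lemma is a parallel version of a special case of the Bondy--Chv\'atal theorem. Its proof adapts the path merging strategy of Dahlhaus, Hajnal and Karpinski~\cite{DHK} to a setting in which only the degrees of the ends are controlled.

\begin{lemma}\label{lem:close}
Given an $x$-admissible cover of $H$, or a Hamilton cycle of $H^{(x)}$, one can find a Hamilton cycle of $H$ in $\NC$.
\end{lemma}

\begin{proof}
If a Hamilton cycle of $H^{(x)}$ has edges outside $H$, then deleting them gives an $x$-admissible cover. So suppose that we have such a cover, with $k$ paths. Choose exactly $k$ ends of degree at least $N-x$ and call them \emph{high}. Call the other $k$ ends \emph{low}.

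\medskip
\noindent\textbf{Case 1:} $k<100$.

There are as many paths with two low ends as with two high ends. Link these in pairs, so that every resulting path has one end of each kind, and then link all paths cyclically, always joining a high end to a low end. This gives a Hamilton cycle of $H^{(x)}$ with at most $k$ edges outside $H$.

We remove these edges one by one, using the exchange from~\cite{BC}. Let $uv\notin E(H)$ lie on the cycle, oriented so that $v=u^+$. The sets $\{y^+:y\in N_H(u)\}$ and $N_H(v)$ both avoid $v$, and their sizes sum to at least $N$. Hence there is $y\in N_H(u)$ with $y^+\in N_H(v)$. Replacing $uv$ and $yy^+$ by $uy$ and $vy^+$ gives a Hamilton cycle with fewer edges outside $H$.

\medskip
\noindent\textbf{Case 2:} $k\ge100$.

We find in $\NC$ an $x$-admissible cover with at most $99k/100$ paths. Repeating this $O(\log N)$ times leads to Case~1.

Call two distinct paths \emph{joinable} if a low end of one is adjacent in $H$ to an end of the other. By Lemma~\ref{lem:mis} we can find a maximal family of disjoint joinable pairs. Joining a pair reduces the number of paths by one and uses at most one high end, so the cover remains admissible. We may therefore assume that the family has fewer than $k/100$ pairs. Call the paths in these pairs \emph{busy} and all others \emph{idle}. There are fewer than $k/50$ busy paths, and no two idle paths are joinable.

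At least $12k/25$ idle paths have a low end, and at least $12k/25$ have a high end. Let $m:=\lceil k/5\rceil$. As $2m\le12k/25$, we can choose distinct idle paths $P_1,\ldots,P_m,Q_1,\ldots,Q_m$ such that $P_j$ has a low end $u_j$ and $Q_j$ has a high end $v_j$. Note that $u_jv_j\notin E(H)$.

For each $j\in[m]$ we fix an orientation of the cover in which $P_j$ finishes at $u_j$, $Q_j$ starts at $v_j$, and every other path starts at a low end if it has one. An edge $yy^+$ of the cover, in this orientation, is \emph{suitable for $j$} if $y\in N_H(u_j)$ and $y^+\in N_H(v_j)$.

\begin{claim}\label{cl:suitable}
For each $j\in[m]$, at least $m$ edges are suitable for $j$.
\end{claim}

\begin{proof}
A path whose last vertex is adjacent to $u_j$ must be busy. So at least $d_H(u_j)-k/50$ edges $yy^+$ have $y\in N_H(u_j)$. A path whose first vertex is adjacent to $v_j$ is busy, or has two high ends, or equals $P_j$. So at least $d_H(v_j)-k/50-k/2-1$ edges $yy^+$ have $y^+\in N_H(v_j)$. The cover has $N-k$ edges and $d_H(u_j)+d_H(v_j)\ge N$. Thus the number of suitable edges is at least
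\[
N-\frac{k}{25}-\frac k2-1-(N-k)=\frac{23k}{50}-1\ge m.\qedhere
\]
\end{proof}

By Claim~\ref{cl:suitable} and Lemma~\ref{lem:sdr}, we can choose distinct edges $e_j=y_jz_j$ such that $e_j$ is suitable for $j$, with $z_j=y_j^+$ in the orientation for $j$. Define a graph on $[m]$ by joining distinct $j$ and $j'$ whenever $e_j$ lies on $P_{j'}$ or $Q_{j'}$. It has at most $m$ edges, so at least $m/2$ of its vertices have degree at most $3$. A maximal independent set $I$ among these vertices satisfies $|I|\ge m/8\ge k/40$.

For all $j\in I$ simultaneously, delete $e_j$ and add $u_jy_j$ and $v_jz_j$. By the choice of $I$, the paths $P_j$ and $Q_j$ are affected only by the operation for $j$. If $e_j$ lies on $P_j$ or $Q_j$, then the orientation and the fact that $u_jv_j\notin E(H)$ ensure that these two paths are merged into one. Each of the other operations cuts a path outside $\{P_j,Q_j:j\in I\}$ and attaches $P_j$ and $Q_j$, each by a single edge, to the two new ends. Hence the result is again a cover. It has $k-|I|$ paths, and its ends are the old ends other than the $u_j$ and $v_j$ with $j\in I$. Exactly $k-|I|$ of them are high, so the cover is $x$-admissible.
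\end{proof}

\section{P\'osa-type degree sequences}\label{sec:posa}

Throughout this section, $G$ is a graph on $n\ge3$ vertices. We will solve the following more general problem by recursion.

\begin{definition}\label{def:system}
A \emph{system} is a tuple $\mathcal S=(C;Z_1,\ldots,Z_r)$ of pairwise disjoint, possibly empty, subsets of $V(G)$, where $r\ge1$. We call the sets $Z_i$ \emph{classes} and write $Z$ for their union. The system has \emph{margin $s$} if the family $(N_G(v)\cap(C\cup Z))_{v\in C}$ is $(1,s)$-graded. A \emph{solution} of $\mathcal S$ is a linear forest $F\subseteq G[C\cup Z]$ such that
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item\label{F1} $d_F(v)=2$ for all $v\in C$, and
\item\label{F2} $d_F(Z_i)$ is even for all $i\in[r]$.
\end{enumerate}
We say that $\mathcal S$ \emph{reduces to} a system $\mathcal S'$ if $\mathcal S'$ can be constructed in $\NC$, and any solution of $\mathcal S'$ can be converted in $\NC$ into a solution of $\mathcal S$.
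\end{definition}

Thus the paths of a solution can end only in $Z$, and \ref{F2} allows the ends in each class to be paired up. We use three reductions. The first merges two classes when a single vertex can correct their parities.

\begin{lemma}\label{lem:merge}
Let $\mathcal S=(C;Z_1,\ldots,Z_r)$ have margin $s$. Suppose that some $v\in C$ has two neighbours in one class and a neighbour in another. Then $\mathcal S$ reduces to a system $(C\setminus\{v\};Z_1',\ldots,Z_{r-1}')$ with margin $s-4$.
\end{lemma}

\begin{proof}
Let $z,z'\in Z_i$ and $z''\in Z_j$ be distinct neighbours of $v$, where $i\ne j$. Delete $v,z,z',z''$ from the system and merge what remains of $Z_i$ and $Z_j$ into one class. The new system has margin $s-4$. If $F'$ solves it, then $d_{F'}(Z_i)$ and $d_{F'}(Z_j)$ have the same parity. Add the path $zvz'$ to $F'$ if they are even, and the path $zvz''$ if they are odd. This gives a solution of $\mathcal S$.
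\end{proof}

The second reduction discards $Z$ and passes its role to a subset of $C$.

\begin{lemma}\label{lem:level}
Let $\mathcal S=(C;Z_1,\ldots,Z_r)$ have margin $s$, and suppose that there is no vertex as in Lemma~\ref{lem:merge}. Let $\lambda\ge\max\{r,\log n\}$ be an integer. Then $\mathcal S$ reduces to a system $(C';J_1,\ldots,J_r)$ with margin $s-\lambda$ such that $C'\cup J_1\cup\ldots\cup J_r=C$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:split} with $a=1$, $W=Z$ and $t=\lambda$. This gives a partition $C=J\cup C'$ such that $(N_G(v)\cap Z)_{v\in J}$ is $(1,\lambda)$-graded and $(N_G(v)\cap C)_{v\in C'}$ is $(1,s-\lambda)$-graded. Each $v\in J$ has more than $r$ neighbours in $Z$, so two of them lie in the same class $Z_i$. By assumption, all neighbours of $v$ in $Z$ then lie in $Z_i$, and we put $v$ in $J_i$. The system $(C';J_1,\ldots,J_r)$ has margin $s-\lambda$.

Let $F'\subseteq G[C]$ be a solution of this system. By Lemma~\ref{lem:forest} we can find a linear forest $F_0$ between $J$ and $Z$ in which every vertex of $J$ has degree $2$. Orient each path of $F_0$. Form $F$ from $F'$ by adding, for each $v\in J$,
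\begin{itemize}
\item both edges of $F_0$ at $v$ if $d_{F'}(v)=0$,
\item only the edge of $F_0$ leaving $v$ if $d_{F'}(v)=1$,
\item no edge if $d_{F'}(v)=2$.
\end{itemize}
Then $F$ has maximum degree at most $2$ and satisfies \ref{F1}. It satisfies \ref{F2} because $d_F(Z_i)=2|J_i|-d_{F'}(J_i)$.

Suppose that $F$ contains a cycle. This cycle has edges of both $F'$ and $F_0$. A maximal run of edges of $F_0$ on it is a directed subpath of $F_0$. The last vertex $v$ of this subpath is incident to an edge of $F'$. So $v\in J$ and $d_{F'}(v)\ge1$, although the edge of $F_0$ entering $v$ belongs to $F$. This is a contradiction, and hence $F$ is a solution of $\mathcal S$.
\end{proof}

The third reduction applies when the classes are small. In this situation $G[C]$ is dense, and Lemma~\ref{lem:close} lets us turn a third of $C$ into a new class.

\begin{lemma}\label{lem:new}
Let $\mathcal S=(C;Z_1,\ldots,Z_r)$ have margin $s\ge r$, and suppose that $C\ne\emptyset$ and $|Z|\le|C|/10$. Then $\mathcal S$ reduces to a system $(C';Z_1',\ldots,Z_{r+1}')$ with margin $s-6$ and $|C'|\le2|C|/3$.
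\end{lemma}

\begin{proof}
Order $C$ so that its $j$-th vertex has at least $j+s$ neighbours in $C\cup Z$, and let $T$ consist of the last $\lceil|C|/3\rceil$ vertices. The last vertex shows that $|Z|>s$. Hence $|C|>10s$ and $|T|>r$. Moreover, every $v\in T$ satisfies
\begin{equation}\label{eq:dense}
|N_G(v)\cap C|\ge\frac23|C|-|Z|\ge\frac{|C|+|Z|}{2}.
\end{equation}

\begin{claim}\label{cl:link}
For some $i\in[r]$, the graph $G[C\cup Z_i]$ contains two vertex-disjoint paths from $T$ to $Z_i$.
\end{claim}

\begin{proof}
If not, then by Menger's theorem there is a set $X$ of at most $r$ vertices which, for every $i$, meets all paths from $T$ to $Z_i$ in $G[C\cup Z_i]$. Since $|T|>r$, some component of $G[C\setminus X]$ meets $T$. Let $S$ be its vertex set. No vertex of $S$ has a neighbour in $Z\setminus X$, so each has fewer than $|S|+r$ neighbours in $C\cup Z$. But the subfamily indexed by $S$ is $(1,s)$-graded, so some vertex of $S$ has at least $|S|+s$ such neighbours. This contradicts $s\ge r$.
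\end{proof}

Use Lemma~\ref{lem:twopaths} to find an index $i$ as in Claim~\ref{cl:link}, and two such paths $P_1,P_2$ of minimum total length. Their interior vertices lie in $C\setminus T$. Let $U:=V(P_1)\cup V(P_2)$. A vertex of $C\setminus U$ has at most three neighbours on each of the two paths, as otherwise we could shorten that path. Therefore
\[
\mathcal S':=\big(C\setminus(T\cup U);\ Z_1\setminus U,\ldots,Z_r\setminus U,\ T\setminus U\big)
\]
has margin $s-6$, and its first set has size at most $2|C|/3$.

Let $F'$ be a solution of $\mathcal S'$, and let $F'':=F'\cup P_1\cup P_2$. Then $F''$ is a linear forest in which all vertices of $C\setminus T$ have degree $2$. Since $P_1$ and $P_2$ end in the same class, $d_{F''}(Z_j)$ is even for all $j\in[r]$. It remains to raise the degrees in $T$ to $2$ without changing the other degrees.

Let $Z^*$ be the set of vertices of $Z$ with positive degree in $F''$, and let $Y\subseteq Z^*$ consist of those with degree $1$. We regard $F''$ as a graph on $C\cup Z^*$. As $|Y|$ is even, an even number of its components have exactly one end in $Y$, and $P_1,P_2$ are two of them. We define a perfect matching $M$ on $Y$, whose edges need not belong to $G$. First string together $P_1$, all components with both ends in $Y$, and $P_2$, to form one path. Then pair up the other components with one end in $Y$, and join each pair at these ends. Note that $M\neq\emptyset$, and that $F''\cup M$ is a linear forest all of whose ends lie in $T$.

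Let $H$ be the graph on $C\cup Z^*$ with edge set $E(G[C])\cup E(F'')\cup M$. By \eqref{eq:dense}, the forest $F''\cup M$ is a $(|V(H)|/2)$-admissible cover of $H$. So Lemma~\ref{lem:close} gives a Hamilton cycle of $H$. Every vertex of $Z^*$ has degree exactly $2$ in $H$, so this cycle contains all edges of $H$ at $Z^*$, including those of $M$. Deleting $M$ from the cycle leaves a linear forest $F\subseteq G[C\cup Z]$. It has $d_F(v)=2$ for all $v\in C$ and $d_F(z)=d_{F''}(z)$ for all $z\in Z$. Thus $F$ is a solution of $\mathcal S$.
\end{proof}

We now combine the three reductions.

\begin{proof}[Proof of Theorem~\ref{thm:posa}]
Let $Z_0$ be the set of vertices of degree at least $n/2$ in the given graph $G$, and let $C_0:=V(G)\setminus Z_0$. Applying \eqref{eq:posa} with the largest $i<n/2$ shows that $|C_0|<n/2$. It follows from \eqref{eq:posa} that the system $\mathcal S_0:=(C_0;Z_0)$ has margin $K$. A solution of $\mathcal S_0$, together with the vertices it does not use, is an $(n/2)$-admissible cover of $G$. By Lemma~\ref{lem:close} it therefore suffices to solve $\mathcal S_0$.

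Let $\lambda:=\lceil8\log n\rceil$. Since $n\ge3$, we have
\begin{equation}\label{eq:budget}
\lambda^2+11\lambda\le(8\log n+1)(8\log n+12)\le K.
\end{equation}
Starting from $\mathcal S_0$, we perform rounds until the set $C$ of the current system is empty. Each round consists of the following steps.
\begin{enumerate}[label=(\arabic*)]
\item Apply Lemma~\ref{lem:merge} for as long as possible.
\item Apply Lemma~\ref{lem:level} with parameter $\lambda$.
\item If the resulting system has $C\ne\emptyset$ and $|Z|\le|C|/10$, apply Lemma~\ref{lem:new}.
\end{enumerate}

After step (2), the sets $C$ and $Z$ partition the previous set $C$. So whether or not Lemma~\ref{lem:new} is applied, each round multiplies $|C|$ by at most $10/11$. As $(11/10)^8>2$, there are at most $\lambda$ rounds.

We check that the lemmas can be applied. Only Lemma~\ref{lem:new} increases the number of classes, so in the $j$-th round every lemma is applied to a system with at most $j\le\lambda$ classes. Each application of Lemma~\ref{lem:merge} removes a class, so there are at most $\lambda$ of these in total. Hence the margin never falls below $K-4\lambda-\lambda^2-6\lambda$, which is at least $\lambda$ by \eqref{eq:budget}. Thus the hypotheses of Lemmas~\ref{lem:level} and~\ref{lem:new} hold whenever they are needed.

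The empty graph solves the final system. We convert it into a solution of $\mathcal S_0$ by going through the reductions in reverse order. There are at most $3\lambda=O(\log n)$ reductions, so the whole algorithm is in $\NC$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:paths}]
We may assume that $n$ is large enough that $t:=K(2n)\le n$. Add $t$ new vertices, each adjacent to all other vertices. For $i<n/2$, the $i$-th degree of the new graph is at least $i+t\ge i+K(n+t)$. All later degrees are at least $n/2+t\ge(n+t)/2$. So Theorem~\ref{thm:posa} gives a Hamilton cycle of the new graph, and deleting the new vertices leaves at most $t$ paths.
\end{proof}

\section{Chv\'atal-type degree sequences}\label{sec:chvatal}

We show that a few of the closure steps from Section~\ref{sec:closure} produce a graph to which Theorem~\ref{thm:posa} applies.

\begin{proof}[Proof of Theorem~\ref{thm:chvatal}]
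We construct graphs $G=G_0\subseteq G_1\subseteq\ldots$ on $V(G)$. Both \eqref{eq:posa} and \eqref{eq:chvatal} are preserved when edges are added, so each $G_t$ satisfies the hypothesis of the theorem. If $G_t$ satisfies \eqref{eq:posa} for all $i<n/2$, we stop. Otherwise, let $i$ be the smallest index for which it fails, and set $G_{t+1}:=G_t^{(i)}$.

The $i$-th degree of $G_t$ is at least $i$. For $i\ge2$ this follows from \eqref{eq:posa} for $i-1$. For $i=1$ it follows from \eqref{eq:chvatal}, which provides a vertex of degree $n-1$. Furthermore, \eqref{eq:chvatal} shows that the set $B$ of vertices of degree at least $n-i$ in $G_t$ has size at least $\lfloor(1+\eta)i\rfloor+K+1$.

In $G_{t+1}$, every vertex $v$ with $d_{G_t}(v)\ge i$ is adjacent to all of $B\setminus\{v\}$. There are at least $n-i+1$ such vertices, so the $i$-th degree of $G_{t+1}$ is at least $\lfloor(1+\eta)i\rfloor+K$. Consequently, any index for which $G_{t+1}$ fails \eqref{eq:posa} is greater than $(1+\eta)i$.

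The construction therefore stops with a graph $G_\ell$, where $\ell\le n$ and $\ell=O(\eta^{-1}\log n)$. Theorem~\ref{thm:posa} gives a Hamilton cycle of $G_\ell$. Applying Lemma~\ref{lem:close} to $G_{\ell-1},\ldots,G_0$ in turn converts it into a Hamilton cycle of $G$. Each of these steps takes polylogarithmic time with polynomially many processors, which gives the stated bounds.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BC} J.~A.~Bondy and V.~Chv\'atal, A method in graph theory, \emph{Discrete Math.} \textbf{15} (1976), 111--135.

\bibitem{CKKO} D.~Christofides, P.~Keevash, D.~K\"uhn and D.~Osthus, Finding Hamilton cycles in robustly expanding digraphs, \emph{J. Graph Algorithms Appl.} \textbf{16} (2012), 337--360.

\bibitem{Chvatal} V.~Chv\'atal, On Hamilton's ideals, \emph{J. Combin. Theory Ser. B} \textbf{12} (1972), 163--168.

\bibitem{DHK} E.~Dahlhaus, P.~Hajnal and M.~Karpinski, On the parallel complexity of Hamiltonian cycle and matching problem on dense graphs, \emph{J. Algorithms} \textbf{15} (1993), 367--384. Preliminary version in FOCS 1988.

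\bibitem{Dirac} G.~A.~Dirac, Some theorems on abstract graphs, \emph{Proc. London Math. Soc.} (3) \textbf{2} (1952), 69--81.

\bibitem{FR} M.~F\"urer and B.~Raghavachari, An efficient NC algorithm for finding Hamiltonian cycles in dense directed graphs, in \emph{Automata, Languages and Programming (ICALP 1991)}, Lecture Notes in Comput. Sci. \textbf{510}, Springer, 1991.

\bibitem{JaJa} J.~J\'aJ\'a, \emph{An Introduction to Parallel Algorithms}, Addison-Wesley, 1992.

\bibitem{KW} R.~M.~Karp and A.~Wigderson, A fast parallel algorithm for the maximal independent set problem, \emph{J. ACM} \textbf{32} (1985), 762--773.

\bibitem{Kuhn} F.~Kuhn, Faster deterministic distributed coloring through recursive list coloring, in \emph{Proceedings of the ACM-SIAM Symposium on Discrete Algorithms (SODA 2020)}, 1244--1259.

\bibitem{Posa} L.~P\'osa, A theorem concerning Hamilton lines, \emph{Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl.} \textbf{7} (1962), 225--226.

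\bibitem{Sar93} G.~N.~S\'ark\"ozy, Fast parallel algorithms for finding Hamiltonian cycles and trees in graphs, DIMACS Technical Report 93-81, 1993.

\bibitem{Sar09} G.~N.~S\'ark\"ozy, A fast parallel algorithm for finding Hamiltonian cycles in dense graphs, \emph{Discrete Math.} \textbf{309} (2009), 1611--1622.

\bibitem{Suurballe} J.~W.~Suurballe, Disjoint paths in a network, \emph{Networks} \textbf{4} (1974), 125--145.

\end{thebibliography}

\end{document}
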